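# On the Strict Suboptimality of Linear Relaying in Networks of AWGN Links and its Applications to Estimation and Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transmission of a Gaussian vector over a network of power-constrained, point-to-point *additive white Gaussian noise* (AWGN) links is studied under mean squared error. The topology and the finite transmission schedule are arbitrary. It is shown that, whenever some route from the source to the destination passes through a relay, a nonlinear code with the same schedule has strictly smaller distortion than the best linear code. This holds at every *signal-to-noise ratio* (SNR), with or without noiseless feedback on the links. For the scalar cascade, where counterexamples were known for particular parameters, the set of SNRs at which amplify-and-forward is optimal is therefore empty. For networks without noiseless feedback, all cases in which a linear code is optimal are determined. The results follow from a local obstruction to linear optimality in *linear-quadratic-Gaussian* (LQG) teams, in which three terminals jointly signal a rare event by large pulses. As an application, linear policies are shown to be strictly suboptimal for LQG control over a relay cascade at every finite horizon.

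## I. Introduction

A Gaussian sample can be sent over one use of an AWGN channel without coding, since linear scaling already attains Shannon's bound [1]. The same holds for LQG control of a scalar plant over one such channel [2], and for vector sources that are suitably matched to the channel [3]. Linear processing in networks of AWGN links was analysed by Elias [4]. When relays are present, long digital codes usually outperform it. That comparison does not decide whether linear processing is optimal *at a given delay*, for instance when a single sample has to cross the network.

At a given delay, the problem is an LQG team with nonclassical information, as in Witsenhausen's counterexample [5]. Lipsa and Martins [6] showed that quantizers can outperform linear policies on a cascade with several relays. Zaidi, Yüksel, Oechtering and Skoglund [7] gave such an example with a single relay, and proved that the linear policies are nevertheless person-by-person optimal. The same authors anticipated a benefit from nonlinear policies in closed loop [8]. A related multistage problem is studied in [9]. To the best of our knowledge, the set of SNRs at which linear policies are optimal has not been determined, even for one scalar relay.

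Counterexamples do not suggest by themselves that this set is empty. Lu and Li [10] recently proved that affine policies are exactly optimal in a whole parameter region of Witsenhausen's problem. Uncoded transmission is also exactly optimal in a Gaussian sensor network [11]. Our contributions are as follows.

- First, we identify a local pattern, consisting of two consecutive hops, that cannot occur in an optimal linear strategy once its useless transmissions are removed. The surrounding system may contain memory, feedback and a controlled plant.
- Second, we deduce that linear codes are strictly suboptimal in every single-source network of AWGN links that has a route through a relay.
- Third, in the absence of noiseless feedback, we give a necessary and sufficient condition for a linear code to be optimal.
- Fourth, we prove strict suboptimality for finite-horizon LQG control over a cascade.

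The proofs change a linear strategy on an event of small probability. Rare symbols of large amplitude are familiar from flash signalling [12], and are mixed with a Gaussian input in [13, Theorem 1]. The closest argument to ours is the necessity proof of Lu and Li [10], who modify a two-agent policy on a far tail of the state. Lemma 3 below extends that device to many agents under hard power constraints. The new step is a cancellation across two hops. It has no two-agent counterpart, because on the scalar cascade no two terminals can improve on the linear code (Proposition 1).

*Organization*: Section II defines the model and Section III states the main results. Applications are given in Section IV, and open questions in Section V. Section VI concludes the paper. The proofs of the theorems are in the appendices.

*Notations*: $|\cdot|$ and $\langle\cdot,\cdot\rangle$ are the Euclidean norm and inner product. For an index set $T$, we write $Y_T=(Y_t)_{t\in T}$. The tail function of $\mathcal N(0,1)$ is $\bar\Phi$.

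## II. System Model, Problem Definition and Preliminaries

### A. LQG teams with AWGN links

Let $\xi\sim\mathcal N(0,I_k)$. At each step $t=1,\dots,n$, a real action $X_t$ is chosen. The steps in a set $\mathcal C$ are *channel uses* and the others are *decisions*. A channel use affects the system only through its output
$$Y_t=X_t+Z_t,\qquad t\in\mathcal C. \tag{1}$$
The $Z_t$ are independent $\mathcal N(0,1)$ variables, independent of $\xi$. Other gains and noise variances reduce to (1) by scaling. The information vector of step $t$ is
$$I_t=\Big(A_t\xi+\sum_{j<t,\ j\notin\mathcal C}b_{tj}X_j,\ \ Y_{\mathcal K_t}\Big),\qquad \mathcal K_t\subseteq\mathcal C\cap\{1,\dots,t-1\},$$
with fixed matrices $A_t$ and vectors $b_{tj}$. Step $t$ *observes* $Y_j$ if $j\in\mathcal K_t$.

A strategy $\gamma$ consists of Borel maps $X_t=\gamma_t(I_t)$. Its cost and powers are
$$D=\mathbb E|e|^2,\qquad e=F\xi+\sum_{t\notin\mathcal C}d_tX_t,\qquad p_t=\mathbb E X_t^2\quad(t\in\mathcal C),$$
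where $F$ and the $d_t$ are fixed. We use the following terms.

- A strategy is *efficient* if no strategy has smaller cost while spending no more power on any channel use. A strategy that is optimal under upper bounds on the powers, or on sums of powers, is efficient.
- A channel use is *idle* if $p_t=0$. We then take $\gamma_t=0$.
- A linear strategy is *irredundant* if no linear strategy with no larger cost and no larger powers has more idle uses.

**Definition 1.** A *two-hop section* of a linear strategy consists of a nonempty set $T$ of non-idle channel uses, a channel use $f>\max T$, and a possibly empty set $J$ of channel uses preceding $\min T$, with the following properties.

- **(S1)** All steps in $T$ have the same information vector, and it includes $Y_J$.
- **(S2)** Every step that observes a component of $Y_T$ observes all of $(Y_T,Y_J)$, and $f$ is such a step.
- **(S3)** $X_f=c^{\mathsf T}Y_T+b^{\mathsf T}Y_J+V$, where $V$ is independent of $(X_T,Z_T,Y_J)$.

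Here $T$ is the first hop, $f$ is the second, and $Y_J$ is shared by the transmitter and the relay. We write $\kappa=\mathbb EV^2$.

### B. Single-source networks

In a *network*, each channel use has a transmitter and a different receiver, taken from a finite set of terminals, and a budget $p_t\le P_t$ with $0<P_t<\infty$. The source terminal observes $\xi$, or equivalently $S=\Sigma^{1/2}\xi$, where $\Sigma$ has eigenvalues $\sigma_1\ge\dots\ge\sigma_k>0$. Terminals remember all their observations. After the last use, a destination terminal, different from the source, outputs $\hat S$ at cost $\mathbb E|S-\hat S|^2$.

This model includes block codes, parallel paths and noisy feedback links. In a network *with link feedback*, the transmitter of each use also observes its output.

A *route* is a sequence of uses $t_1<\dots<t_l$ that leads from the source to the destination through distinct terminals, the receiver of each use being the transmitter of the next. A route with $l=1$ is a *direct use*. We denote by $D^*$ the infimum of the cost over all feasible strategies, and by $D_{\rm lin}$ the infimum over the affine ones.

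## III. Main Results

We first state the local obstruction, and then its consequences for networks.

**Theorem 1.** *Suppose that an irredundant linear strategy has a two-hop section with*
$$\kappa\,(p_f-\kappa)<p_f\,|c|^2. \tag{2}$$
*Then some strategy has strictly smaller cost and spends no more power on any channel use.*

*Proof*: See Appendix B.

**Remark 1.** The quantity $|c|^2$ is the power that the relay spends on the noise of the first hop. For a relay with no data of its own, $\kappa=0$, and (2) holds as soon as $c\ne0$.

**Theorem 2.** *If a network, with or without link feedback, has a route with at least two hops, then $D^*<D_{\rm lin}$.*

*Proof*: See Appendix C.

**Theorem 3.** *Consider a network without link feedback, and let $P_1\ge\dots\ge P_r$ be the budgets of its direct uses. Then $D^*=D_{\rm lin}$ if and only if every route is a direct use, $r\le k$, and for some $\theta>0$,*
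$$\sigma_j=\theta(1+P_j)\quad(j\le r),\qquad \sigma_j\le\theta\quad(j>r). \tag{3}$$
*In that case $D^*=r\theta+\sum_{j>r}\sigma_j$.*

*Proof*: See Appendix D.

**Remark 2.** Condition (3) is the classical matching condition, under which uncoded transmission attains Shannon's bound (cf. [3]). Thus a linear code is optimal for its own schedule only when it already attains that bound.

## IV. Applications

### A. The scalar cascade

Let $S\sim\mathcal N(0,1)$ cross $L\ge2$ hops, each used once, and put $r_i=P_i/(1+P_i)$. Theorem 2 gives
$$D^*<D_{\rm lin}=1-r_1r_2\cdots r_L\qquad\text{for all }P_1,\dots,P_L>0. \tag{4}$$
For $L=2$, all three terminals must change their rules to obtain this gain.

**Proposition 1.** *Let $L=2$. If any one terminal keeps its rule from the best linear code, then $D\ge1-r_1r_2$.*

*Proof*: Suppose that the source keeps its rule. Then $\tilde S=\mathbb E[S|Y_1]$ is Gaussian with variance $r_1$. Shannon's bound on the second hop gives
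$$D=1-r_1+\mathbb E(\tilde S-\hat S)^2\ge1-r_1+r_1(1-r_2).$$
If the relay keeps its rule, the two hops form one AWGN channel, on which linear coding is optimal [1].

Finally, suppose that $\hat S=gY_2$ with $g=\sqrt{r_1P_2}/(1+P_2)$. Shannon's bound on the first hop gives $\mathbb E\tilde S^2\le r_1$, and hence $\mathbb E[SX_2]\le\sqrt{r_1p_2}$. Therefore
$$D\ge1-2g\sqrt{r_1p_2}+g^2(1+p_2).$$
The right side decreases on $0\le p_2\le P_2$ and equals $1-r_1r_2$ at $p_2=P_2$. ∎

**Remark 3.** The case $L=2$ illustrates the proof of Theorem 1. The marginal prices of power are $\lambda_i=-\partial D_{\rm lin}/\partial P_i$. On the event $S>R$, the linear code incurs a priced cost of about $(1-r_1r_2)R^2$. Let each hop instead carry a pulse of amplitude slightly above $R\sqrt{1+P_i}$ on this event. False alarms are then much rarer than the event itself, and the destination can answer a pulse with the estimate $R$. The priced cost becomes about $[r_2(1-r_1)+r_1(1-r_2)]R^2$, which is smaller by $(1-r_1)(1-r_2)R^2$.

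### B. A relay with its own data

Let $L=2$, let the relay also observe an independent $S'\sim\mathcal N(0,\nu)$, and let the destination estimate $S+S'$. The best linear code is irredundant, uses full power, and sends $X_2=g(\mathbb E[S|Y_1]+S')$ for a constant $g\neq0$. Here
$$|c|^2=g^2r_1(1-r_1),\qquad\kappa=g^2\nu,\qquad p_2=g^2(r_1+\nu).$$
By Theorem 1, this code is suboptimal whenever $\nu<1/(1+P_1)$.

Cuff, Su and El Gamal [14] found a threshold between forwarding and recompression in their inner bound for long digital codes. With the first rate set to $\frac12\log(1+P_1)$, their threshold is the same as ours. Here it arises with a single sample.

### C. Control over a cascade

Consider the plant
$$s_{i+1}=as_i+u_i+w_i,\qquad i=1,\dots,N,$$
where $a\neq0$ and $s_1,w_1,\dots,w_N$ are independent centred Gaussian variables with positive variances. The cost is $\sum_i\mathbb E[s_{i+1}^2+\rho u_i^2]$ with $\rho\ge0$.

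In each period, the $L\ge2$ hops of a cascade from the sensor to the controller are used once, in order, and then $u_i$ is chosen. Each use has a positive budget. The relays and the controller remember what they receive. In period $i$, the sensor knows $s_1,w_1,\dots,w_{i-1}$ and the controller's past observations. This is equivalent to observing the states and having noiseless feedback from the controller.

**Theorem 4.** *For every horizon $N\ge1$, every $L\ge2$ and all budgets, $D^*<D_{\rm lin}$.*

*Proof*: See Appendix E.

## V. Discussion and Future Works

- We prove strict inequalities and do not determine $D^*$. The gain of our construction is of order $R^2\bar\Phi(R)$ for a large $R$, so it can be very small. The size of the gap in (4) at high SNR is left open.
- The links are point-to-point, so a pulse does not interfere with other transmissions. With interference and distributed observations, linear codes can be optimal [11].
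- Condition (2) is sufficient for suboptimality. We do not claim that it is necessary when $\kappa>0$.

## VI. Conclusions

Linear relaying of a single Gaussian source over AWGN links is never optimal, whatever the topology, block length or SNR. The obstruction involves only two consecutive hops, and so it persists under link feedback and in closed loop. Without link feedback, the only optimal linear codes are the matched single-hop ones.

## Appendix A: Lemmas

Write $W=(\xi,Z_{\mathcal C})\sim\mathcal N(0,I_m)$. Under a linear strategy,
$$X_t=\langle x_t,W\rangle,\qquad Z_t=\langle z_t,W\rangle,\qquad Y_t=\langle y_t,W\rangle,\qquad e=BW,$$
where $z_t$ is a coordinate vector and $y_t=x_t+z_t$. The noise $Z_t$ enters only through $Y_t$. Hence adding $\Delta$ to $Y_t$, as seen by all its observers, has the same effect on the actions as replacing $W$ by $W+\Delta z_t$.

**Lemma 1.** *In the settings of Theorems 2–4, $D_{\rm lin}$ is attained by an irredundant linear strategy that ignores the outputs of its idle uses.*

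*Proof*: Deleting the constants from an affine strategy centres every signal and increases no second moment. So it suffices to consider linear strategies.

For these, $(\xi,Y_{\mathcal C})=MW$, where $M$ is triangular with unit diagonal and has entries bounded in terms of the budgets. The covariance of $(\xi,Y_{\mathcal C})$ is therefore uniformly positive definite. In these settings, each $I_t$ is a subvector of $(\xi,Y_{\mathcal C})$. Also, a bound on the cost bounds the second moments of the decisions. The feasible gains with bounded cost thus form a compact set, and the minimum is attained.

Choose a minimizer with the most idle uses. Replacing its idle outputs by zero amounts to setting some coordinates of $W$ to zero, which increases no second moment. The result is a minimizer with the same idle uses. It is irredundant by maximality. ∎

**Lemma 2.** *Let $\gamma$ be an efficient linear strategy, and let $\mathcal A$ be its set of non-idle uses. Take gradients with respect to the gains, keeping the idle uses at zero. Then the $\nabla p_t$, $t\in\mathcal A$, are linearly independent, and*
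$$\nabla D+\sum_{t\in\mathcal A}\lambda_t\nabla p_t=0 \tag{5}$$
*for some $\lambda_t\ge0$. Define*
$$Q(w)=|Bw|^2+\sum_{t\in\mathcal A}\lambda_t\langle x_t,w\rangle^2,$$
*and let $Q(\cdot,\cdot)$ be the associated symmetric bilinear form. The following hold for $t\in\mathcal A$.*

*(a) If every step that observes $Y_t$ also observes $Y_j$, then $Q(z_t,y_j)=0$.*

*(b) If $\langle g,W\rangle$ is a linear function of $I_t$, then $Q(z_t,g)=-\lambda_t\langle x_t,g\rangle$.*

*(c) $Q(z_t)=\lambda_tp_t$. If $\gamma$ is irredundant, then $\lambda_t>0$.*

*(d) Let the steps in $T\subseteq\mathcal A$ have the same information vector, and let every step observe all or none of $Y_T$. Put $G=\operatorname{Cov}(X_T)$ and $\Lambda=\operatorname{diag}(\lambda_t)_{t\in T}$. Then*
$$Q(z_t,x_j)=-\lambda_tG_{tj},\qquad Q(z_t,z_j)=\lambda_tG_{tj}\qquad(t,j\in T),$$
*and $\Lambda G=G\Lambda$.*

*Proof*: The cost and the powers are polynomials in the gains. Scaling $\gamma_t$ changes $p_t$ at the rate $2p_t>0$ and leaves all earlier powers unchanged. This triangular structure gives the linear independence. By efficiency, $\gamma$ minimizes $D$ among the linear strategies whose powers do not exceed its own. The Karush–Kuhn–Tucker theorem gives (5).

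(a) Let every observer of $Y_t$ use $Y_t+\epsilon Y_j$ in its place. To first order, $D+\sum_i\lambda_ip_i$ becomes $\mathbb EQ(W+\epsilon Y_jz_t)$. The derivative at $\epsilon=0$ is $2Q(z_t,y_j)$, which vanishes by (5).

(b) Add $\epsilon\langle g,W\rangle$ to $X_t$. The derivative is now $2Q(z_t,g)+2\lambda_t\langle x_t,g\rangle$.

(c) By (a) and (b), $Q(z_t)=Q(z_t,y_t)-Q(z_t,x_t)=\lambda_tp_t$. Let $\mathcal A_0=\{t\in\mathcal A:\lambda_t=0\}$. For $t\in\mathcal A_0$ we have $Q(z_t)=0$. Thus $Bz_t=0$, and $\langle x_j,z_t\rangle=0$ whenever $\lambda_j>0$.

Silence all uses in $\mathcal A_0$. For the remaining actions, this is equivalent to adding to $W$ a random combination of the $z_t$ with $t\in\mathcal A_0$. The error and the remaining channel inputs are unchanged. Irredundancy forces $\mathcal A_0=\emptyset$.

(d) The first identity is (b). The second follows from (a), since $z_j=y_j-x_j$. It shows that $\Lambda G$ is symmetric, so $\Lambda$ and $G$ commute. ∎

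**Lemma 3.** *Let $\gamma$ be as in Lemma 2, and let $T$ be a nonempty set of steps with the same information vector. Let $s\ne0$ be such that $\langle s,W\rangle$ is a linear function of that vector. Let $u\in\mathbb R^n$ vanish at the idle uses and at all steps before $\min T$.*

*Run the system with $W=s$ and $X_t=\gamma_t(I_t)+u_t$, and denote the resulting values by $I_t^*$, $X_t^*$ and $e^*$. Suppose that, for each $t\notin T$ with $u_t\neq0$, there is a linear functional $\ell_t$ such that*
$$\operatorname{Var}_\gamma\ell_t(I_t)=1,\qquad \ell_t(I_t^*)>|s|. \tag{6}$$
*Then*
$$L^*:=|e^*|^2+\sum_{t\in\mathcal A}\lambda_t(X_t^*)^2\ \ge\ Q(s). \tag{7}$$

*Proof*: By homogeneity, take $|s|=1$. Suppose that (7) fails. Put
$$\delta_0=|e^*|^2-|Bs|^2,\qquad \delta_t=(X_t^*)^2-\langle x_t,s\rangle^2\quad(t\in\mathcal A),$$
so that $\delta_0+\sum_t\lambda_t\delta_t<0$. By the linear independence in Lemma 2 and by (5), for small $\epsilon>0$ there is a direction $\Gamma$ in the space of gains with
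$$\nabla p_t\cdot\Gamma+\delta_t=-\epsilon\quad(t\in\mathcal A),\qquad \nabla D\cdot\Gamma+\delta_0<0. \tag{8}$$

*1) The nonlinear strategy.* For large $R$, put $\eta=R^2\bar\Phi(R)$ and $\gamma^R=\gamma+\eta\Gamma$. Take the linear function of the common information of $T$ that equals $\langle s,W\rangle$ under $\gamma$. Normalize it to have unit variance under $\gamma^R$. It then equals $\langle s_R,W\rangle$, where $|s_R|=1$ and $s_R\to s$. Let
$$\mathcal E=\{\langle s_R,W\rangle>R\}.$$

Choose $1<\tau'<\tau$ with $\tau<\ell_t(I_t^*)$ for all the functionals in (6). The steps in $T$ *fire* on $\mathcal E$. A step $t\notin T$ with $u_t\ne0$ fires when $\ell_t(I_t)>\tau R$, and no other step fires. Define
$$X_t=\gamma_t^R(I_t)+Ru_t\,\mathbf 1\{t\text{ fires}\}. \tag{9}$$
No step before $\min T$ is shifted, so the steps in $T$ can decide whether $\mathcal E$ occurs. Thus (9) is a valid strategy. It keeps the idle uses idle.

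Let $\Psi$ be $|e|^2$ or $X_t^2$ with $t\in\mathcal A$, and let $\delta$ be the corresponding $\delta_0$ or $\delta_t$. Let $\Delta$ be the value of $\Psi$ under (9) minus its value under $\gamma^R$, at the same $W$. Every signal is linear in $W$ and in the applied shifts. Hence
$$|\Delta|\le C(|W|^2+R^2)\,\mathbf 1\{\text{some step fires}\}, \tag{10}$$
where $C$ does not depend on $R$.

*2) False alarms.* Outside $\mathcal E$, the first step to fire sees the same information as under $\gamma^R$. Under $\gamma^R$, the variance of each $\ell_t(I_t)$ tends to one. For large $R$, a firing outside $\mathcal E$ therefore requires one of at most $n$ events of the form $\{\langle v,W\rangle>\tau'R\}$ with $|v|=1$. For such $v$ and any $x>0$,
$$\mathbb E\big[|W|^2;\ \langle v,W\rangle>x\big]\le(x^2+m+1)\bar\Phi(x).$$
Together with (10), this gives
$$\mathbb E[|\Delta|;\mathcal E^c]=O\big(R^2\bar\Phi(\tau'R)\big)=o(\eta).$$

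*3) The rare event.* Conditionally on $\mathcal E$, we have $W/R\to s$ in mean square. By induction on $t$, it follows that $I_t/R\to I_t^*$ in conditional probability, and that each step with $u_t\neq0$ fires with conditional probability tending to one. So $\Delta/R^2\to\delta$ in conditional probability. By (10), $\Delta/R^2$ is uniformly integrable under the conditional laws. Hence
$$\mathbb E[\Delta;\mathcal E]=\eta\,(\delta+o(1)).$$

*4) Conclusion.* Relative to $\gamma$, strategy (9) changes $p_t$ by $\eta(\nabla p_t\cdot\Gamma+\delta_t+o(1))$ and changes $D$ by $\eta(\nabla D\cdot\Gamma+\delta_0+o(1))$. By (8), all these changes are negative for large $R$. This contradicts efficiency. ∎

We verify (6) as follows. Suppose that step $t$ observes a vector $O$ with nonsingular covariance $K$ under $\gamma$, and that $O$ takes the value $o$ in the run. Then (6) holds if
$$o^{\mathsf T}K^{-1}o>|s|^2, \tag{11}$$
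with $\ell_t$ proportional to $o^{\mathsf T}K^{-1}O$.

## Appendix B: Proof of Theorem 1

Suppose that the strategy is efficient. By (2), $p_f>0$. By Lemma 2(c), $\lambda_t>0$ for all $t\in T\cup\{f\}$. Write $p=p_f$ and $q=p-\kappa$, and take $G$ and $\Lambda$ from Lemma 2(d).

*1) Orthogonality.* For $t\in T$ and $j\in J$, Lemma 2(a) and (b) give
$$0=Q(z_t,y_j)=-\lambda_t\langle x_t,y_j\rangle. \tag{12}$$
Thus $X_T$ is independent of $Y_J$. By (S1), the pair $(X_T,Y_J)$ is independent of $(Z_T,Z_f)$.

Put $x_c=\sum_{t\in T}c_tx_t$, $z_c=\sum_{t\in T}c_tz_t$ and $h=\sum_{j\in J}b_jy_j$. Define
$$s=x_c+h,\qquad w=s+z_c,\qquad w'=w+\frac qp\,z_f.$$
Then $\langle w,W\rangle=c^{\mathsf T}Y_T+b^{\mathsf T}Y_J$. By (S3),
$$|w|^2=\langle x_f,w\rangle=\langle x_f,w'\rangle=q,\qquad |s|^2=c^{\mathsf T}Gc+|h|^2=q-|c|^2. \tag{13}$$
Also, $\langle x_t,w'\rangle=(Gc)_t$ for $t\in T$.

Lemma 2(d) and (12) give $Q(s,z_c)=-c^{\mathsf T}\Lambda Gc$ and $Q(z_c)=c^{\mathsf T}\Lambda Gc$. Step $f$ can compute $\langle w,W\rangle$, so Lemma 2(b) and (c) give $Q(w,z_f)=-\lambda_fq$ and $Q(z_f)=\lambda_fp$. Therefore
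$$Q(w')=Q(s)-c^{\mathsf T}\Lambda Gc-\lambda_f\,\frac{q^2}{p}. \tag{14}$$

*2) A run of the system.* Let $W=s$. For $a\in\mathbb R^T$ and $a_f\in\mathbb R$, prescribe
$$X_T^*=a,\qquad X_f^*=a_f,\qquad X_t^*=\langle x_t,w'\rangle\quad(t\notin T\cup\{f\}),$$
and set $u_t=X_t^*-\gamma_t(I_t^*)$.

The vectors $s$ and $w'$ differ only in the coordinates $Z_T$ and $Z_f$, where $s$ vanishes. Thus the run has $Y_T=a$ and $Y_f=a_f$. All other outputs, all decisions and $\xi$ take the values that they have under $\gamma$ at $W=w'$. In particular, $e^*=Bw'$.

It follows that $u_t=0$ unless $t\in T$, or step $t$ observes $Y_T$ or $Y_f$. So $u$ vanishes before $\min T$. It also vanishes at the idle uses, where $x_t=0$ and $\gamma_t=0$.

The quantity $L^*$ differs from $Q(w')$ only in the terms belonging to $T$ and $f$:
$$L^*=Q(w')+a^{\mathsf T}\Lambda a-(Gc)^{\mathsf T}\Lambda Gc+\lambda_f(a_f^2-q^2).$$
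Using (14) and $\Lambda G=G\Lambda$, we obtain
$$L^*-Q(s)=\Big[a^{\mathsf T}\Lambda a-c^{\mathsf T}\Lambda G(I+G)c\Big]+\lambda_f\Big[a_f^2-(1+p)\frac{q^2}{p}\Big]. \tag{15}$$

*3) Detection.* By (S2), each observer of $Y_T$ observes $(Y_T,Y_J)$. The covariance of this vector is block diagonal, with blocks $I+G$ and $\operatorname{Cov}(Y_J)$. The latter is nonsingular, since each output contains fresh noise.

The projection of $s$ onto the span of the $y_j$, $j\in J$, is $h$. So the left side of (11) equals $a^{\mathsf T}(I+G)^{-1}a+|h|^2$. For an observer of $Y_f$, it equals $a_f^2/(1+p)$. In view of (13), condition (6) holds at all the required steps provided that
$$a^{\mathsf T}(I+G)^{-1}a>c^{\mathsf T}Gc,\qquad a_f^2>(1+p)(q-|c|^2). \tag{16}$$

*4) Choice of the pulses.* Let $a_0=(G(I+G))^{1/2}c$. Then
$$a_0^{\mathsf T}(I+G)^{-1}a_0=c^{\mathsf T}Gc.$$
Since $\Lambda$ commutes with $G$, the first bracket in (15) vanishes at $a=a_0$. Let $a\to a_0$ and $a_f^2\to(1+p)(q-|c|^2)$ through values satisfying (16). Then
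$$L^*-Q(s)\ \longrightarrow\ \lambda_f(1+p)\Big(q-|c|^2-\frac{q^2}{p}\Big)=\frac{\lambda_f(1+p)}{p}\Big(\kappa(p-\kappa)-p|c|^2\Big).$$
The limit is negative by (2). Hence some $(a,a_f)$ satisfies both (16) and $L^*<Q(s)$.

As $L^*\ge0$, this forces $s\ne0$. By (S1), $\langle s,W\rangle=c^{\mathsf T}X_T+b^{\mathsf T}Y_J$ is a linear function of the common information of $T$. All the hypotheses of Lemma 3 hold while (7) fails, which is a contradiction. ∎

## Appendix C: Proof of Theorem 2

Suppose that $D^*=D_{\rm lin}$. Take the code of Lemma 1 and delete its idle uses from the network. In the reduced network, the code is efficient and irredundant.

*1) Only the source transmits.* Otherwise, let $f$ be the first use whose transmitter $v$ is not the source. Then $X_f$ is a nonzero linear function of the outputs that $v$ has received before $f$. All of these come from the source, which has itself received nothing from other terminals.

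- Without link feedback, let $T$ consist of all uses into $v$ before $f$, and let $J=\emptyset$. The steps in $T$ all have the information $\xi$. Only the steps of $v$ observe $Y_T$, and none of them precedes $f$.
- With link feedback, let $T$ consist of the last use whose output has a nonzero coefficient in $X_f$. Let $J$ consist of the earlier uses into $v$. Only $v$ and the source observe $Y_T$, and both know $Y_J$.

In either case we have a two-hop section with $\kappa=0$ and $c\ne0$. Theorem 1 then contradicts efficiency.

*2) All remaining uses are direct.* Consider a use from the source to a terminal other than the destination. That terminal never transmits, so the use can be silenced at no cost. If there is link feedback, the source recovers the former output by adding its former input to the new one. This contradicts irredundancy.

*3) An unused route lowers the cost.* A route with at least two hops contains no direct use. So all its uses are idle, and their outputs are ignored. Amplify and forward the first coordinate of $S$ along this route, leaving all other transmissions unchanged.

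The destination obtains an additional observation of that coordinate in independent Gaussian noise. The former posterior covariance of $S$ is positive definite, because $(\xi,Y_{\mathcal C})$ has a nonsingular covariance. The distortion therefore decreases strictly, which contradicts the minimality of the code. ∎

## Appendix D: Proof of Theorem 3

*1) Sufficiency.* Call a terminal *informed* at time $t$ if it is the source, or if it has been reached from the source by a time-ordered chain of uses that avoids the destination. No informed terminal other than the source transmits to the destination. Otherwise, deleting cycles would produce a route with at least two hops.

Let $Y_{\rm dir}$ collect the outputs of the direct uses, and let $Z'$ collect the noises of all other uses. By induction on time, everything known to the destination and to the uninformed terminals is a function of $(Y_{\rm dir},Z')$. Thus every code satisfies
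$$I(S;\hat S)\le I(S;Y_{\rm dir}\mid Z')\le\sum_{j\le r}\tfrac12\log(1+P_j).$$
Under (3), reverse water-filling [15, Theorem 10.3.3] gives $D\ge r\theta+\sum_{j>r}\sigma_j$. Sending the $j$th principal component of $S$ on the $j$th direct use attains this value.

*2) Necessity.* Let $D^*=D_{\rm lin}$. By Theorem 2, every route is direct. The case $r=0$ is immediate, so let $r\ge1$ and work in the reduced network of Appendix C.

No direct use is idle, by the argument in part 3 of that appendix. Thus all $\lambda_t$ are positive. All budgets are also met with equality. Indeed, if $p_t<P_t$, take a direction that raises $p_t$ at rate one and lowers the other powers at a sufficiently small rate. By (5), this direction lowers $D$.

Let $T$ be the set of direct uses, and write $X_T=A\xi$, so that $G=AA^{\mathsf T}$. By Lemma 2(d), $\Lambda(I+G)$ is symmetric and positive definite. Let $\theta$ be its least eigenvalue.

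Take a unit vector $s$ supported on the $\xi$-coordinates. Consider the run in which the source sends $a$ and the destination outputs the exact value of $S$. By Lemma 3 and (11), $Q(s)\le a^{\mathsf T}\Lambda a$ whenever $a^{\mathsf T}(I+G)^{-1}a>1$. Taking the infimum over $a$ gives
$$Q(s)\le\theta|s|^2\quad\text{for all $s$ supported on the $\xi$-coordinates}. \tag{17}$$
For any $c\in\mathbb R^T$, Lemma 2(d) and the definition of $Q$ give
$$Q(x_c)=Q(x_c+z_c)+c^{\mathsf T}\Lambda Gc\ \ge\ c^{\mathsf T}\Lambda(I+G)Gc\ \ge\ \theta\,c^{\mathsf T}Gc=\theta|x_c|^2. \tag{18}$$
By (17), equality holds throughout. So $\Lambda(I+G)=\theta I$ on the range of $G$.

Each eigenspace of $\Lambda$ is a coordinate subspace, on which $G$ has positive trace. The corresponding eigenvalue of $\Lambda$ is therefore less than $\theta$. A null vector of $G$ in that eigenspace would contradict the minimality of $\theta$. Hence $G$ is nonsingular, and $G=\theta\Lambda^{-1}-I$ is diagonal. The rows of $A$ are thus $\sqrt{P_t}\,v_t^{\mathsf T}$ with orthonormal $v_t$. In particular, $r\le k$ and $\lambda_t=\theta/(1+P_t)$.

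By optimality, the decoder is the conditional mean. With $K=(I+A^{\mathsf T}A)^{-1}$, the matrix of $Q$ on the $\xi$-coordinates is then
$$H=K\Sigma K+A^{\mathsf T}\Lambda A.$$
By (17) and the equality in (18), $Hv_t=\theta v_t$. Since $Kv_t=v_t/(1+P_t)$, this gives $\Sigma v_t=\theta(1+P_t)v_t$. On the orthogonal complement of the $v_t$, we have $\Sigma=H\preceq\theta I$. This is (3). ∎

## Appendix E: Proof of Theorem 4

Suppose that $D^*=D_{\rm lin}$, and take the strategy of Lemma 1. It is efficient. Let $t_1$ and $t_2$ be the uses of the first two hops in period 1.

If $t_2$ is not idle, then $X_{t_2}=cY_{t_1}$ with $c\neq0$. Since idle outputs are ignored, $t_1$ is not idle either. Then $T=\{t_1\}$, $f=t_2$ and $J=\emptyset$ form a two-hop section with $\kappa=0$, and Theorem 1 contradicts efficiency.

So $t_2$ is idle. It follows that all later hops of period 1 are idle and that $u_1=0$. The input $X_{t_1}$ is a multiple of $s_1$. If it is zero, replace it by a nonzero multiple within the budget. Amplify and forward $Y_{t_1}$ along the idle hops. The controller obtains a variable $O$ with $\mathbb E[Os_1]\ne0$. All transmissions in later periods continue to ignore the formerly idle outputs, and so they are unchanged.

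Define $\pi_{N+1}=1$ and
$$m_i=\rho+\pi_{i+1},\qquad l_i=\frac{a\pi_{i+1}}{m_i},\qquad \pi_i=1+\frac{a^2\rho\,\pi_{i+1}}{m_i}.$$
Since $w_i$ is independent of $(s_i,u_i)$, completion of squares gives
$$D=D_0+\sum_{i=1}^Nm_i\,\mathbb E(u_i+l_is_i)^2, \tag{19}$$
where $D_0$ does not depend on the strategy, $m_i>0$ and $l_i\ne0$.

Set $u_1=\epsilon O$. For $i\ge2$, subtract $l_i\Delta_i$ from $u_i$, where $\Delta_i$ is the induced change in $s_i$. This is feasible because $\Delta_i$ is a known multiple of $O$. The terms of (19) with $i\ge2$ are unchanged. The first term decreases strictly for a small $\epsilon$ of the appropriate sign. The new strategy is linear and feasible, which contradicts the minimality of the original one. ∎

## References

[1] T. J. Goblick, "Theoretical limitations on the transmission of data from analog sources," *IEEE Trans. Inf. Theory*, vol. 11, no. 4, 1965.

[2] R. Bansal and T. Başar, "Simultaneous design of measurement and control strategies for stochastic systems with feedback," *Automatica*, vol. 25, no. 5, 1989.

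[3] R. J. Pilc, "The optimum linear modulator for a Gaussian source used with a Gaussian channel," *Bell Syst. Tech. J.*, vol. 48, no. 9, 1969.

[4] P. Elias, "Networks of Gaussian channels with applications to feedback systems," *IEEE Trans. Inf. Theory*, vol. 13, no. 3, 1967.

[5] H. S. Witsenhausen, "A counterexample in stochastic optimum control," *SIAM J. Control*, vol. 6, no. 1, 1968.

[6] G. M. Lipsa and N. C. Martins, "Optimal memoryless control in Gaussian noise: A simple counterexample," *Automatica*, vol. 47, no. 3, 2011.

[7] A. A. Zaidi, S. Yüksel, T. J. Oechtering and M. Skoglund, "On optimal policies for control and estimation over a Gaussian relay channel," *Automatica*, vol. 49, no. 9, 2013.

[8] A. A. Zaidi, T. J. Oechtering, S. Yüksel and M. Skoglund, "Stabilization of linear systems over Gaussian networks," arXiv:1307.7533, 2013.

[9] Q. Zhu and T. Başar, "A multistage extension of Witsenhausen's counterexample with linear signaling," arXiv:2611.11181, 2026.

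[10] Y. Lu and T. Li, "Linear optimality in the Witsenhausen's counterexample," arXiv:2610.25853, 2026.

[11] M. Gastpar, "Uncoded transmission is exactly optimal for a simple Gaussian 'sensor' network," *IEEE Trans. Inf. Theory*, vol. 54, no. 11, 2008.

[12] S. Verdú, "Spectral efficiency in the wideband regime," *IEEE Trans. Inf. Theory*, vol. 48, no. 6, 2002.

[13] M. Varasteh, B. Rassouli and B. Clerckx, "On capacity-achieving distributions for complex AWGN channels under nonlinear power constraints and their applications to SWIPT," arXiv:1712.01226, 2017.

[14] P. Cuff, H.-I. Su and A. El Gamal, "Cascade multiterminal source coding," arXiv:0905.1883, 2009.

[15] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. Wiley, 2006.
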